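\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\title[The inverse theorem for the $k$-th Davenport constants]
{A short proof of the inverse theorem for the $k$-th Davenport constants of groups of rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G=C_{n_1}\oplus C_{n_2}$ with $1<n_1\mid n_2$ and $n_1<n_2$. Zhong determined the longest
zero-sum sequences over $G$ that are not a product of $k+1$ nontrivial zero-sum sequences,
extending Schmid's theorem for $k=1$. We give a short proof that covers all $k\ge 1$ at once.
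The only inverse result it quotes is Property B for $C_{n_1}\oplus C_{n_1}$, which is applied once.
The key step confines certain subsequence sums to a box with $n_1^2$ elements, and the four
extremal forms are then read off from the carries that occur when adding in this box.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an additive finite abelian group and let $k$ be a positive integer. A sequence over $G$
is a finite multiset of elements of $G$, and it is a zero-sum sequence if its terms add up to $0$.
The $k$-th Davenport constant $\mathsf D_k(G)$ is the least $\ell$ for which any $\ell$ terms from
$G$ contain $k$ disjoint nontrivial zero-sum subsequences. Thus $\mathsf D(G)=\mathsf D_1(G)$ is the
usual Davenport constant. These invariants go back to Halter-Koch \cite{HK}, who needed them in
factorization theory. Freeze and Schmid \cite{FS} proved that they eventually form an arithmetic
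progression with difference $\exp(G)$. In rank two this happens from the start: we have
$\mathsf D_k(C_{n_1}\oplus C_{n_2})=n_1+kn_2-1$ whenever $n_1\mid n_2$.

Write $\mathcal M_k(G)$ for the set of zero-sum sequences over $G$ that are not a product of $k+1$
nontrivial zero-sum sequences. Its longest members have length $\mathsf D_k(G)$, and the inverse
problem asks what they look like. For $G=C_n\oplus C_n$ and $k=1$, the answer is known as
Property B (Theorem \ref{th-B} below). Gao and Geroldinger \cite[Theorem 7.1]{GG03} derived from it
the answer for $C_n\oplus C_n$ and every $k$, under a further hypothesis that has since been
verified. The remaining groups of rank two were treated by Schmid \cite{Sc} for $k=1$ and by Zhong
\cite[Theorem 1.2]{Zh} for every $k$. The purpose of this note is to give a simpler proof of their
result, which reads as follows.

\begin{theorem}\label{main}
Let $G=C_{n_1}\oplus C_{n_2}$, where $1<n_1\mid n_2$ and $n_1<n_2$, and let $k\ge 1$. A zero-sum
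sequence $U$ over $G$ of length $\mathsf D_k(G)$ belongs to $\mathcal M_k(G)$ precisely when it is
of one of the following types.
\begin{itemize}
\item[(I)] For a basis $(e_1,e_2)$ of $G$ with $\ord(e_1)=n_1$ and $\ord(e_2)=n_2$,
\[
U=e_1^{n_1-1}\prod_{i=1}^{kn_2}(x_ie_1+e_2),
\]
where $x_i\in[0,n_1-1]$ and $\sum_i x_i\equiv 1\pmod{n_1}$.

\smallskip
\item[(II)] For a basis $(e_1,e_2)$ of $G$ with $\ord(e_1)=n_2$ and $\ord(e_2)=n_1$,
\[
U=e_1^{kn_2-1}\prod_{i=1}^{n_1}(x_ie_1+e_2),
\]
where $x_i\in[0,n_2-1]$ and $\sum_i x_i\equiv 1\pmod{n_2}$.

\smallskip
\item[(III)] For a generating pair $(g_1,g_2)$ of $G$ with $\ord(g_1)>n_1$ and $\ord(g_2)=n_2$,
\[
U=g_1^{n_1-1}\prod_{i=1}^{kn_2}(-x_ig_1+g_2),
\]
where $x_i\in[0,n_1-1]$ and $\sum_i x_i=n_1-1$.

\smallskip
\item[(IV)] For a basis $(e_1,e_2)$ of $G$ with $\ord(e_1)=n_2$ and $\ord(e_2)=n_1$,
\[
U=e_1^{sn_1-1}\prod_{i=1}^{kn_2-(s-1)n_1}\big((1-x_i)e_1+e_2\big),
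\]
where $s\in[2,kn_2/n_1-1]$, $x_i\in[0,n_1-1]$, and $\sum_i x_i=n_1-1$.
\end{itemize}
\end{theorem}

Put $n=n_1$. The proofs in \cite{Sc} and \cite{Zh} first classify the whole image of $U$ in
$G/nG\cong C_n\oplus C_n$ by the theorem of Gao and Geroldinger. They then lift each of the two
resulting families to $G$, rearranging blocks with the Erd\H os--Ginzburg--Ziv theorem. In addition,
\cite{Zh} quotes \cite{Sc} for $k=1$ and needs a separate lemma for types (I) and (II). We invoke none
of these results. Besides the classical values of $\mathsf D_k$ and $\eta$ (Theorem \ref{th-direct}),
we quote only Property B, on which both earlier proofs also rest.

We fix a single factorization of $U$ into blocks with sum in $nG$, one of length $2n-1$ and the others
of length $n$. The long block yields generators $e,f$ of $G$ such that every proper subsum of a short
block lies in the box
\[
\{ae+bf\colon a,b\in[0,n-1]\}.
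\]
A carry in the first coordinate would force $ne=0$, and a carry in the second would force $nf=0$.
A coordinate without carries is constantly $0$ or constantly $1$ on each short block, and the four
types follow.

The factorization into blocks and the exchange of terms between them belong to the inductive method,
as used in \cite[Section 8]{GG99} and \cite{Sc,Zh}. Claims \ref{c-exchange} and \ref{c-e} below and
the verification of the four types adapt arguments from \cite{Sc,Zh}, and the distinction between
$ne=0$ and $ne\ne0$ also appears there. What we add is the choice of $f$, the box, and the carry
argument (Claims \ref{c-f}--\ref{c-carry}). According to \cite{GY}, the case $k=1$ is also presented
in the recent monograph \cite[Chapter 4]{GGZ}, which we have not been able to consult.

\section{Notation and Preliminaries}

For integers $a,b$ we put $[a,b]=\{x\in\Z\colon a\le x\le b\}$, and $C_n$ stands for a cyclic group of
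order $n$. A pair $(e_1,e_2)$ of nonzero elements is a basis of $G$ if
$G=\la e_1\ra\oplus\la e_2\ra$.

Sequences are written multiplicatively, as in \cite{GH}. The sequence $S=g_1\cdot\ldots\cdot g_\ell$
has length $|S|=\ell$ and sum $\sigma(S)=g_1+\ldots+g_\ell$, and it is trivial if $\ell=0$. We write
$T\mid S$ if $T$ is a subsequence of $S$, and then $T^{-1}S$ consists of the remaining terms. The
subsequence is proper if $T\neq S$. Homomorphisms act on sequences term by term. The minimal zero-sum
sequences over $G$ are the nontrivial members of $\mathcal M_1(G)$, and they have length at most
$\mathsf D(G)$. Finally, $\eta(G)$ is the least $\ell$ for which any $\ell$ terms from $G$ contain a
nontrivial zero-sum subsequence of length at most $\exp(G)$.

We take two theorems from the literature.

\begin{theorem}\label{th-direct}
If $G=C_{n_1}\oplus C_{n_2}$ with $n_1\mid n_2$, then $\eta(G)=2n_1+n_2-2$, and
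$\mathsf D_k(G)=n_1+kn_2-1$ for all $k\ge1$.
\end{theorem}

\begin{proof}
This is \cite[Theorems 5.8.3 and 6.1.5]{GH}.
\end{proof}

\begin{theorem}[Property B]\label{th-B}
For $n\ge2$, every minimal zero-sum sequence of length $2n-1$ over $C_n\oplus C_n$ has a term of
multiplicity $n-1$.
\end{theorem}

\begin{proof}
Reiher \cite{Re} proved this for prime $n$. For the passage to all $n$, see \cite{GG03,GGG,Gr,BHS}.
\end{proof}

The next lemma is classical for $k=1$, and for general $k$ it is essentially
\cite[Theorem 3.2]{Zh}. We include its proof.

\begin{lemma}\label{le-cyclic}
Let $A$ be an abelian group of order $m$, and let $S\in\mathcal M_k(A)$ with $|S|\ge km$. Then
$S=g^{km}$ for some $g$ that generates $A$.
\end{lemma}

\begin{proof}
Let $T=a_1\cdot\ldots\cdot a_\ell$ be a minimal zero-sum sequence over $A$. The $\ell$ sums
$a_1+\ldots+a_i$ are distinct, and if $a_2\ne a_1$, then $a_2$ differs from all of them. Hence
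$\ell\le m$, and $\ell=m$ forces $T=g^m$ with $\ord(g)=m$.

Every minimal zero-sum subsequence of $S$ occurs in a factorization of $S$ into minimal zero-sum
sequences. Such a factorization has at most $k$ factors, so it has exactly $k$, each of length $m$.
Thus $|S|=km$, we have $g^m\mid S$ for a generator $g$, and no nontrivial zero-sum subsequence of $S$
is shorter than $m$. A term $sg$ with $s\in[2,m]$ would give the shorter one $(sg)\,g^{m-s}$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Write $n_1=n$ and $n_2=mn$, so that $m,n\ge2$. By Theorem \ref{th-direct},
\[
|U|=(km+1)n-1<(k+1)n_2.
\]

Suppose first that $U$ is of one of the four types. To see that $U\in\mathcal M_k(G)$, it is enough to
show that every nontrivial zero-sum subsequence $T$ has $|T|\ge n_2$. Let $T$ consist of $v$ terms of
the initial power and of the terms of the product with index in $I$, and put $x_I=\sum_{i\in I}x_i$.
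\begin{itemize}
\item[(I)] Here $n_2$ divides $|I|$, and $I\ne\emptyset$ because $v<\ord(e_1)$.
\item[(II)] Either $I=\emptyset$ and $n_2$ divides $v$, or $|I|=n$ and $n_2$ divides $v+1$.
\item[(III)] We have $(v-x_I)g_1+|I|g_2=0$ and $|v-x_I|<n$, while $g_1$ has order $n$ modulo
$\la g_2\ra$. So $v=x_I$, whence $I\ne\emptyset$ and $n_2$ divides $|I|$.
\item[(IV)] Here $n$ divides $|I|$, and $n_2$ divides $|T|-x_I$. The latter number is positive, since
either $I=\emptyset$ or $|T|\ge n>x_I$.
\end{itemize}
In each case $|T|\ge n_2$.

\medskip
Conversely, let $U\in\mathcal M_k(G)$. The subgroup $H=nG$ is cyclic of order $m$. Let
$\varphi\colon G\to G/H\cong C_n\oplus C_n$ be the canonical map. A \textbf{block} is a nontrivial
subsequence of $U$ with sum in $H$. If $U$ is a product of blocks, then their sums form a sequence in
$\mathcal M_k(H)$. Lemma \ref{le-cyclic} therefore shows that
\begin{equation}\label{eq-blocks}
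\parbox{0.85\textwidth}{a factorization of $U$ into blocks has at most $km$ factors, and if it has
exactly $km$, then they all have the same sum, which generates $H$.}
\end{equation}

Since $\eta(G/H)=3n-2$, we can remove from $U$, one after another, blocks $W_1,\ldots,W_{km-1}$ of
length at most $n$. What remains is a block $W_0$ of length at least $2n-1$. By \eqref{eq-blocks},
every $\varphi(W_j)$ is a minimal zero-sum sequence, so $|W_0|\le\mathsf D(G/H)=2n-1$. Hence
\[
U=W_0W_1\cdot\ldots\cdot W_{km-1},\qquad |W_0|=2n-1,\qquad |W_j|=n\ \text{ for }j\ge1,
\]
and all these blocks have the same sum $g$, a generator of $H$. In particular, $g\ne0$. This
factorization stays fixed from now on.

A \textbf{piece} is a nontrivial proper subsequence of some $W_j$ with $j\ge1$. Each single term of
such a $W_j$ is a piece, and no piece has its sum in $H$.

\begin{claim}\label{c-exchange}
Suppose that $W_0=EF$ with $\varphi(E)=\overline e^{\,n-1}$ for some $\overline e\in G/H$.
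\begin{itemize}
\item[1.] We have $\ord(\overline e)=n$, and there is a homomorphism $\pi\colon G\to\Z/n\Z$ with
kernel $\varphi^{-1}(\la\overline e\ra)$ that sends every term of $F$ to $1$.
\item[2.] If $C$ is a piece and $B\mid F$ satisfies $\pi(\sigma(C))=|B|+n\Z$, then there is
$d\in[0,n-1]$ such that
\begin{equation}\label{eq-exchange}
\sigma(C)=\sigma(B)+\sigma(E')\quad\text{for every $E'\mid E$ with $|E'|=d$.}
\end{equation}
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{c-exchange}]
1. The minimality of $\varphi(W_0)$ gives $\ord(\overline e)=n$, so $(G/H)/\la\overline e\ra$ has order
$n$. The image of $F$ in this quotient is a zero-sum sequence of length $n$. It is minimal, since
otherwise a nontrivial proper subsequence of $F$ could be completed by terms of $E$ to a block properly
contained in $W_0$. By Lemma \ref{le-cyclic} it consists of $n$ copies of a generator, which yields
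$\pi$.

2. Choose $d\in[0,n-1]$ with $\varphi(\sigma(C))=\varphi(\sigma(B))+d\overline e$. Interchange
$BE'\mid W_0$ with the piece $C\mid W_j$. As $C$ is nontrivial and proper, this gives another
factorization of $U$ into $km$ blocks. Their common sum in \eqref{eq-blocks} is still $g$: either
$km\ge3$ and some block is untouched, or $m=2$ and $g$ is the only generator of $H$. Hence
$\sigma(C)=\sigma(BE')$.
\end{proof}

\begin{claim}\label{c-e}
There is $e\in G$ with $e^{n-1}\mid W_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c-e}]
Theorem \ref{th-B} provides a factorization $W_0=EF$ as in Claim \ref{c-exchange}. We may assume that
$E$ has two different terms. Then $n\ge3$, and \eqref{eq-exchange} can hold only with $d=0$ or $d=n-1$.

Suppose that a piece $C\mid W_1$ has $\pi(\sigma(C))=0$. Then so does the piece $C^{-1}W_1$. By
\eqref{eq-exchange} with $B$ trivial, both have sum $\sigma(E)$. This gives
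$0=\varphi(\sigma(W_1))=-2\overline e$, which contradicts $n\ge3$.

So $\pi(W_1)$ is a minimal zero-sum sequence, and by Lemma \ref{le-cyclic} it consists of $n$ copies of
a generator. Hence some piece has a sum $c$ with $\pi(c)=1$. By \eqref{eq-exchange} with $|B|=1$, each
term of $F$ equals $c$ or $c-\sigma(E)$. If $t\in[0,n]$ terms are of the second kind, then
$0=\varphi(\sigma(W_0))=(t-1)\overline e$. Thus $t=1$ and $c^{n-1}\mid W_0$.
\end{proof}

From now on we write $W_0=e^{n-1}F$ and use Claim \ref{c-exchange} with $E=e^{n-1}$. Then
$\ker\pi=H+\la e\ra$, the order $q=\ord(e)$ is a multiple of $n$, and \eqref{eq-exchange} reads
$\sigma(C)=\sigma(B)+de$.

\begin{claim}\label{c-f}
There are $f\in G$ and integers $z_1\ge\ldots\ge z_n$ such that
\[
F=\prod_{i=1}^n(z_ie+f),\qquad \sum_{i=1}^nz_i=1,\qquad z_i-z_{i+1}\le q/2\ \text{ for }i\in[1,n-1].
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{c-f}]
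We first show that the terms of $F$ are congruent modulo $\la e\ra$. Suppose that $W_1$ has a term $h$
with $\pi(h)=b+n\Z$, where $b\in[1,n-1]$. By \eqref{eq-exchange}, all subsequences of $F$ of length $b$
have their sum in $h+\la e\ra$, and it suffices to compare two that differ in a single term. If there
is no such $h$, then \eqref{eq-exchange} with $B$ trivial puts all terms of $W_1$ in $\la e\ra$. Then
$g\in\la e\ra$, so $\ker\pi=\la e\ra$, and the assertion holds because $\pi$ is constant on $F$.

Now fix a term $f_0$ of $F$. We can write $F=\prod_{i=1}^n(u_ie+f_0)$ with integers
$u_1\ge\ldots\ge u_n$ of absolute value at most $q/2$, one of which is $0$. Consecutive ones then differ
by at most $q/2$. Since $\varphi(\sigma(W_0))=0$, we have $\sum_i u_i=1+tn$ for some $t\in\Z$. Take
$f=f_0+te$ and $z_i=u_i-t$.
\end{proof}

Summing the terms of $W_0$ gives
\begin{equation}\label{eq-g}
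ne+nf=g\ne0.
\end{equation}
As $\pi(f)=1$, the pair $(\varphi(e),\varphi(f))$ generates $G/H\cong C_n\oplus C_n$ and so is a basis
of it. Therefore the box
\[
P=\{ae+bf\colon a,b\in[0,n-1]\}
\]
meets every coset of $H$ exactly once, and $G=\la e,f\ra$ by \eqref{eq-g}.

\begin{claim}\label{c-box}
Every piece $C$ has its sum in $P$, say $\sigma(C)=ae+bf$ with $a,b\in[0,n-1]$. If $ne\ne0$, then
moreover $a\ge z_1+\ldots+z_b\ge b/n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c-box}]
Let $b\in[0,n-1]$ represent $\pi(\sigma(C))$. For each $I\subset[1,n]$ with $|I|=b$, put
$z_I=\sum_{i\in I}z_i$. By \eqref{eq-exchange},
\[
\sigma(C)=(z_I+d_I)e+bf\quad\text{for some }d_I\in[0,n-1].
\]
If $ne=0$, we are done. Otherwise $q\ge2n$. The integers $z_I+d_I$ are congruent modulo $q$. Replacing
one index in $I$ by an adjacent index outside $I$ changes $z_I+d_I$ by at most $q/2+n-1<q$, hence not at
all. Such moves connect all the sets $I$, so $a=z_I+d_I$ does not depend on $I$. The average of $z_I$
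over all $I$ is $b/n$, and its maximum is $z_1+\ldots+z_b$. Therefore
\[
0\le b/n\le z_1+\ldots+z_b\le a\le b/n+n-1<n.\qedhere
\]
\end{proof}

\begin{claim}\label{c-carry}
Let $j\ge1$, and write $W_j=\prod_{i=1}^n(a_ie+b_if)$ with $a_i,b_i\in[0,n-1]$. If $ne\ne0$, then
$a_1=\ldots=a_n\in\{0,1\}$. If $nf\ne0$, then $b_1=\ldots=b_n\in\{0,1\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c-carry}]
Both \eqref{eq-g} and the box $P$ are symmetric in $e$ and $f$, so it suffices to treat the first
assertion. Suppose that $\sum_{i\in J}a_i\ge n$ for a proper subset $J$ of $[1,n]$. Take $J$ minimal,
so that $|J|\ge2$, and let $l\in J$. By Claim \ref{c-box}, the piece indexed by $J\setminus\{l\}$ has
sum $ae+bf$ with $a,b\in[0,n-1]$. Here $a=\sum_{i\in J\setminus\{l\}}a_i$, because both sides lie in
$[0,n-1]$ and are congruent modulo $n$. So the piece indexed by $J$ has sum
\[
(a+a_l)e+(b+b_l)f,\quad\text{where } a+a_l\in[n,2n-2]\ \text{ and }\ b+b_l\in[0,2n-2].
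\]
The element of $P$ in the same coset of $H$ is obtained by subtracting $ne$ or $ne+nf$. Both are
nonzero, so this sum is not in $P$, contrary to Claim \ref{c-box}.

Thus any $n-1$ of the $a_i$ add up to at most $n-1$. The sum of all of them is then at most $2n-2$, and
it is divisible by $n$ because $\sigma(W_j)\in H$. If it is $0$, then all $a_i$ vanish. If it is $n$,
then every $a_i$ is positive and hence equals $1$.
\end{proof}

It remains to identify the type of $U$. If $ne=0$, then $nf=g$ by \eqref{eq-g}, so $\ord(e)=n_1$ and
$\ord(f)=n_2$. Likewise, if $nf=0$, then $\ord(f)=n_1$ and $\ord(e)=n_2$. In either situation the
generating pair $(e,f)$ is a basis of $G$. Note also that the congruences in (I) and (II) follow from
$\sigma(U)=0$.

\smallskip
\noindent
CASE 1: $ne=0$.

Since $g=nf\notin\la e\ra$, no $W_j$ has all its terms in $\la e\ra$. By Claim \ref{c-carry}, all terms
of $W_1,\ldots,W_{km-1}$ lie in $\la e\ra+f$, as do those of $F$. So $U$ is of type (I) with
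$(e_1,e_2)=(e,f)$.

\smallskip
\noindent
CASE 2: $ne\ne0$.

Let $h=ae+bf$, with $a,b\in[0,n-1]$, be a term of $W_0^{-1}U$. Then $b/n\le a\le1$ by Claims
\ref{c-box} and \ref{c-carry}. As $h\ne0$, we get $a=1$. Together with Claim \ref{c-box}, this gives
\begin{equation}\label{eq-terms}
h=e+bf\quad\text{and}\quad z_1+\ldots+z_b\le1.
\end{equation}

Suppose that $b\ge2$ for some such $h$. Then $nf=0$ by Claim \ref{c-carry}. By \eqref{eq-terms} we have
$z_b\le0$, so the integers $z_{b+1},\ldots,z_n$ are nonpositive, while their sum is nonnegative. Hence
$z_n=0$, which forces $(z_1,\ldots,z_n)=(1,0,\ldots,0)$. Thus $U$ consists of $f^{n-1}$ and of terms
from $\la f\ra+e$, and it is of type (I) with $(e_1,e_2)=(f,e)$.

Otherwise every term of $W_0^{-1}U$ is $e$ or $e+f$. Since $\sigma(W_j)\in H$, each $W_j$ with $j\ge1$
equals $e^n$ or $(e+f)^n$. Let $s-1$ of them equal $e^n$, where $s\in[1,km]$. If $s\ge2$, then $ne=g$ and
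hence $nf=0$. In particular, if $s=km$, then $U=e^{kn_2-1}F$ is of type (II) with $(e_1,e_2)=(e,f)$.

Finally, let $s<km$. Then \eqref{eq-terms} applies to $h=e+f$ and gives $z_1\le1$. So the integers
$x_i=1-z_i$, for $i\in[1,n]$, are nonnegative with sum $n-1$. Putting $x_i=0$ for $i>n$, we obtain
\[
U=e^{sn-1}\prod_{i=1}^{kn_2-(s-1)n}\big((1-x_i)e+f\big).
\]
For $s\ge2$, this is type (IV) with $(e_1,e_2)=(e,f)$. For $s=1$, it is type (III) with
$(g_1,g_2)=(e,e+f)$. Indeed, $\ord(e)\ge2n$, and $\ord(e+f)=n_2$ because $\varphi(e+f)$ has order $n$
and $n(e+f)=g$ has order $m$.
\end{proof}

\end{document}
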